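# A short proof of homogenization for the Schrödinger equation with a large Gaussian potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Bal proved that the Schrödinger equation with dispersion $|\xi|^m$ and Gaussian potential $\varepsilon^{-m/2}q(x/\varepsilon)$ homogenizes in dimension $d>m$, on every finite time interval. Their proof estimates a Duhamel expansion graph by graph. We give a proof that uses one application of Plancherel's theorem, one telescoping sum, and unitarity. It needs weaker hypotheses. It also gives a rate of convergence and covers the critical dimension $d=m$.

## 1. Introduction

Let $q$ be a real, centred, stationary Gaussian field on $\mathbb R^d$ with covariance
$$R(x)=\mathbb E[q(x)q(0)]=\int e^{ik\cdot x}\hat R(k)\,dk .$$
Factors of $2\pi$ are thus absorbed in the power spectrum $\hat R$, which is even and nonnegative. We take $q$ jointly measurable, and give the probability space $\Omega$ the $\sigma$-field generated by $q$.

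Put $D=-i\nabla$ and $P=|D|^m$. For deterministic initial data $u_0$, we compare the solutions of
$$i\partial_tu_\varepsilon+(P-V)u_\varepsilon=0,\qquad u_\varepsilon(0)=u_0,\qquad V(x)=\varepsilon^{-m/2}q(x/\varepsilon),\tag{1}$$
$$i\partial_tu+(P-\rho)u=0,\qquad u(0)=u_0,\qquad \rho=\int\frac{\hat R(k)}{|k|^m}\,dk.\tag{2}$$

**Theorem 1.** *Let $0<m<d$, $\hat R\in L^1\cap L^\infty$ and $u_0\in L^2(\mathbb R^d)$. For every $\varepsilon>0$, equation (1) has a unique weak solution $u_\varepsilon\in C(\mathbb R;L^2(\Omega\times\mathbb R^d))$. It satisfies $\mathbb E\|u_\varepsilon(t)\|_2^2=\|u_0\|_2^2$, and for every $T<\infty$,*
$$\lim_{\varepsilon\to0}\ \sup_{|t|\le T}\ \mathbb E\|u_\varepsilon(t)-u(t)\|_2^2=0 .$$

### Previous results

Zhang and Bal [1, Theorem 1.1] proved existence and convergence for $d>m\ge2$, with $\hat R$ radial, smooth and rapidly decaying, and $u_0\in H^{6d}$. Theorem 1 contains their theorem. Bal [2] had earlier treated the parabolic equation for short times.

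The proof in [1] expands $u_\varepsilon$ in a Duhamel series. It sorts the Gaussian pairings into three classes of graphs and bounds each class by singular resolvent integrals. It then controls the remainder by a second expansion on short time intervals, following Erdős and Yau [3], and resums the leading graphs.

I know of no other proof of this theorem. Related results concern the heat equation [4, 5], elliptic equations with imaginary potential [6], and time-dependent potentials [7]. Meng [8] recently studied rates and fluctuations for $-\Delta+V(x/\varepsilon)$. That model has no large prefactor, so it does not include (1).

### What is new

The main contribution is the proof, which occupies Sections 2–4. We never expand $u_\varepsilon$. We split the potential into its creation and annihilation parts, $V=A+A^*$, put $G=(P+1)^{-1}$, and check that
$$w=u+GAu+\dots+(GA)^Nu$$
almost solves (1). The creation terms telescope. The annihilation part appears only through $A^*GA$, which is bounded on each Wiener chaos uniformly in $\varepsilon$. On $u$ this operator produces the constant $\rho$ in the limit, and all the other terms it acts on are small.

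There are no graphs, no subdivision of time, and no resolvents near the spectrum. The only probabilistic input is the textbook Wiener chaos decomposition.

The same estimate gives two further results. For $0<\varepsilon\le1/2$ set
$$\delta_\varepsilon=\begin{cases}\varepsilon^{(d-m)/2},& m<d<2m,\\ \varepsilon^{m/2}|\log\varepsilon|^{1/2},& d=2m,\\ \varepsilon^{m/2},& d>2m.\end{cases}$$

**Theorem 2.**

*(a) If $d>m\ge2$, $\hat R$ is a Schwartz function and $u_0\in H^m$, then, with $C=C(d,m,R)$,*
$$\big(\mathbb E\|u_\varepsilon(t)-u(t)\|_2^2\big)^{1/2}\le C(1+|t|)(\delta_\varepsilon+\varepsilon^2)\|u_0\|_{H^m}.$$

*(b) Let $d=m$, and let $\hat R\in L^1\cap L^\infty$ be continuous at $0$. Then the conclusions of Theorem 1 hold, for $0<\varepsilon<1$, with*
$$V(x)=\varepsilon^{-m/2}|\log\varepsilon|^{-1/2}q(x/\varepsilon),\qquad\rho=|S^{d-1}|\,\hat R(0).$$

No rate is stated in [1]. A deterministic limit for $d=m$, after a logarithmic correction, is predicted there but not proved. For $d=m=2$, the logarithm is the one in the renormalization of the Anderson Hamiltonian [9].

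### Origin of the ideas

Writing a Gaussian potential as $A+A^*$ is standard; see [10, 11] for random Schrödinger operators. The series $\sum(GA)^n$, the factorization of $A^*GA$, and bounds like Lemma 3 appear in the work of Lampart and Schmidt on Nelson-type Hamiltonians [12]. Similar chaos-by-chaos test functions are used for the stochastic Burgers equation in [13, 14]. Lemma 4 is Carleman's argument for Jacobi matrices; compare [15]. The observation made here is that a truncation of this series is an accurate approximate solution of (1).

## 2. The potential as creation plus annihilation

In Sections 2 and 3, $V$ is any real, centred, stationary Gaussian field with
$$\mathbb E[V(x)V(0)]=\int e^{ik\cdot x}\mu(dk),\qquad M:=\mu(\mathbb R^d)<\infty .$$
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $X=L^2(\Omega\times\mathbb R^d)$. The inner product is antilinear in its first argument.

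**The Wiener chaos decomposition** [16, Chapters 2–4 and 13]. There is a unitary identification
$$L^2(\Omega)=\bigoplus_{n\ge0}L^2_{\rm sym}(\mu^{\otimes n}).$$
It sends the Wick product ${:}V(y_1)\cdots V(y_n){:}$ to $\sqrt{n!}\,\operatorname{Sym}\prod_j e^{ik_j\cdot y_j}$, where $\operatorname{Sym}$ averages over permutations of the $k_j$.

Hence $X=\bigoplus_{n\ge0}X_n$, where $X_n$ consists of the functions $\phi(x;k_1,\dots,k_n)$ in $L^2(dx\otimes\mu^{\otimes n})$ that are symmetric in the $k_j$. The space $X_0=L^2(\mathbb R^d)$ consists of the deterministic functions. Fourier multipliers act on $x$ alone and preserve each $X_n$.

For $\phi\in X_n$, multiplication by $V$ is given by
$$V\phi=A\phi+A^*\phi,\qquad A\phi=\sqrt{n+1}\,\operatorname{Sym}\big[e^{ik_{n+1}\cdot x}\phi(x;k_1,\dots,k_n)\big].\tag{3}$$
Here $A^*:X_{n+1}\to X_n$ is the adjoint of $A:X_n\to X_{n+1}$, and $A^*=0$ on $X_0$. Formula (3) is the three-term recursion for Hermite polynomials, applied at each point $x$.

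All our estimates come from the following lemma.

**Lemma 3.** *For every bounded measurable function $b$ and every $\phi\in X_n$,*
$$\|b(D)A\phi\|^2\le(n+1)\Big(\sup_p\int|b(p+k)|^2\mu(dk)\Big)\|\phi\|^2 .$$
*In particular, $\|A\phi\|\le\sqrt{(n+1)M}\,\|\phi\|$.*

*Proof.* The map $\operatorname{Sym}$ is an orthogonal projection that commutes with $b(D)$. Also $b(D)e^{ik\cdot x}=e^{ik\cdot x}b(D+k)$. Therefore
$$\|b(D)A\phi\|^2\le(n+1)\int\|b(D+k)\phi\|^2\mu(dk).$$
Now apply Plancherel's theorem in $x$. ∎

Since $V$ is unbounded, we must check that the evolution is well defined. Let $\mathcal D$ be the dense space of finite sums $\sum\phi_n$ with $\phi_n\in X_n$ and $P\phi_n\in X_n$. The operator $H=P-V$ is symmetric on $\mathcal D$.

**Lemma 4.** *$H$ is essentially self-adjoint on $\mathcal D$.*

*Proof.* Fix a sign, and let $\psi=\sum\psi_n$ be orthogonal to $(H\pm i)\mathcal D$. We must show that $\psi=0$. For $\phi\in\mathcal D\cap X_n$ we have, with $\psi_{-1}=0$,
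$$\langle\psi_n,(P\pm i)\phi\rangle=\langle A\psi_{n-1}+A^*\psi_{n+1},\phi\rangle .$$
Since $P$ is self-adjoint on $X_n$, it follows that $\psi_n\in\mathcal D$. We may therefore test with $\phi=\psi_0+\dots+\psi_n$, which gives
$$0=\langle\psi,(H\pm i)\phi\rangle=\langle\phi,H\phi\rangle\pm i\|\phi\|^2-\langle\psi_{n+1},A\psi_n\rangle .$$
Taking imaginary parts and using Lemma 3,
$$\frac{\|\psi_0+\dots+\psi_n\|^2}{\sqrt{n+1}}\le\sqrt M\,\|\psi_n\|\,\|\psi_{n+1}\| .$$
The right side is summable in $n$. The left side is summable only if $\psi=0$. ∎

We write $H$ also for the closure. A *weak solution* of (1) is a function $v\in C(\mathbb R;X)$ such that
$$\langle\phi,v(t)\rangle=\langle\phi,u_0\rangle+i\int_0^t\langle H\phi,v(s)\rangle\,ds\qquad\text{for all }\phi\in\mathcal D .$$
By Stone's theorem, $e^{itH}u_0$ is a weak solution, and its norm is constant. It is the only one. Indeed, by Lemma 4 the identity extends to all $\phi$ in the domain of $H$, and then $\langle e^{itH}\phi,v(t)\rangle$ has derivative zero.

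*Remark.* This is the same solution as the Duhamel series used in [1]. By Lemma 3, $V$ has norm at most $2\sqrt{nM}$ on $X_0\oplus\dots\oplus X_{n-1}$. The $n$-th Duhamel term therefore has norm at most $(2|t|\sqrt M)^n\|u_0\|/\sqrt{n!}$. So the series converges locally uniformly in $t$, and its sum is a weak solution.

## 3. The approximate solution

Fix $\lambda>0$; for Theorem 1 we will take $\lambda=1$. Put $g(p)=(\lambda+|p|^m)^{-1}$ and $G=g(D)$, and define
$$\Sigma(p)=\int g(p+k)\,\mu(dk),\qquad\kappa=\sup_p\Sigma(p),\qquad\sigma^2=\sup_p\int g(p+k)^2\,\mu(dk).$$
We need three facts:
$$\|GA\phi\|\le\sqrt{n+1}\,\sigma\|\phi\|\qquad(\phi\in X_n),\tag{4}$$
$$\|A^*GA\phi\|\le(n+1)\,\kappa\|\phi\|\qquad(\phi\in X_n),\tag{5}$$
$$A^*GAf=\Sigma(D)f\qquad(f\in X_0).\tag{6}$$
Inequality (4) is Lemma 3 with $b=g$. Inequality (5) is Lemma 3 with $b=g^{1/2}$, because $A^*GA=(G^{1/2}A)^*(G^{1/2}A)$. Identity (6) holds because, by (3),
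$$A^*GAf=\int e^{-ik\cdot x}g(D)\big(e^{ik\cdot x}f\big)\,\mu(dk)=\int g(D+k)f\,\mu(dk).$$

**Proposition 5.** *Let $\rho\in\mathbb R$, $u_0\in H^m$ and $u(t)=e^{it(P-\rho)}u_0$. Let $N\ge1$ be an integer with $(N+1)\sigma^2\le1/4$. Then for all $t\in\mathbb R$,*
$$\|e^{itH}u_0-u(t)\|\le4\sigma\|u_0\|+|t|\,\mathcal E,$$
*where*
$$\mathcal E=\|(\rho-\Sigma(D))u_0\|+2\sigma\|(P+\lambda-\rho)u_0\|+6\kappa\sigma\|u_0\|+2^{-N}\sqrt M\,\|u_0\| .$$

*Proof.* Set
$$w_n(t)=(GA)^nu(t)\in\mathcal D\cap X_n,\qquad w=w_0+\dots+w_N.$$
By (4) and the condition on $N$,
$$\|(GA)^nf\|\le\sqrt{n!}\,\sigma^n\|f\|\le2^{1-n}\sigma\|f\|\qquad(f\in X_0,\ 1\le n\le N).\tag{7}$$
Since $u\in C^1(\mathbb R;X_0)$ has constant norm, we get $w\in C^1(\mathbb R;X)$ and
$$\|w(t)-u(t)\|\le2\sigma\|u_0\|\qquad\text{for all }t.\tag{8}$$

We compute the residual $r=(i\partial_t+P-A-A^*)w$. We have $(i\partial_t+P)w_0=\rho u$, and $Pw_n=Aw_{n-1}-\lambda w_n$ for $n\ge1$. The terms $Aw_n$ therefore telescope, and
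$$r=(\rho-A^*GA)u+\sum_{n=1}^N(i\partial_t-\lambda)w_n-\sum_{n=1}^{N-1}A^*GAw_n-Aw_N .$$
These four terms are continuous in $t$. They are bounded, in order, by the four terms of $\mathcal E$:

1. By (6), the first term has norm $\|(\rho-\Sigma(D))u_0\|$, since Fourier multipliers commute.
2. We have $(i\partial_t-\lambda)w_n=-(GA)^n(P+\lambda-\rho)u$. By (7), the second term has norm at most $2\sigma\|(P+\lambda-\rho)u_0\|$.
3. By (5) and (7), the third term has norm at most $\kappa\sigma\|u_0\|\sum_{n\ge1}(n+1)2^{1-n}=6\kappa\sigma\|u_0\|$.
4. By Lemma 3 and the first inequality in (7),
$$\|Aw_N\|\le\sqrt M\,\|u_0\|\prod_{j=2}^{N+1}\big(\sqrt j\,\sigma\big)\le2^{-N}\sqrt M\,\|u_0\|.$$

Finally, $\frac{d}{dt}\big(e^{-itH}w\big)=-ie^{-itH}r$. Unitarity gives $\|w(t)-e^{itH}w(0)\|\le|t|\,\mathcal E$. Combining this with (8) at times $0$ and $t$ proves the proposition. ∎

## 4. Proof of Theorem 1

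Section 2 gives existence, uniqueness and conservation of the norm, with $u_\varepsilon(t)=e^{itH}u_0$. Both evolutions are linear isometries, so by density we may assume that $u_0\in H^m$.

Take $\lambda=1$ and $\varepsilon\le1/2$. Constants $C$ depend only on $d$, $m$ and $R$. The spectral measure of $V$ is $\mu(dk)=\varepsilon^{d-m}\hat R(\varepsilon k)\,dk$, so $M=\varepsilon^{-m}R(0)$. A change of variables gives
$$\Sigma(p)=\int\frac{\hat R(k-\varepsilon p)}{\varepsilon^m+|k|^m}\,dk,\qquad\sigma^2=\sup_p\int\frac{\varepsilon^m\hat R(k-\varepsilon p)}{(\varepsilon^m+|k|^m)^2}\,dk .$$
Split both integrals at $|k|=1$. Since $d>m$,
$$\kappa\le\|\hat R\|_\infty\int_{|k|\le1}\frac{dk}{|k|^m}+\|\hat R\|_1\le C,\tag{9}$$
$$\sigma^2\le\|\hat R\|_\infty\int_{|k|\le1}\frac{\varepsilon^m\,dk}{|k|^m(\varepsilon^m+|k|^m)}+\varepsilon^m\|\hat R\|_1\le C\delta_\varepsilon^2 .\tag{10}$$
For the last inequality, bound the integrand by $|k|^{-m}$ where $|k|\le\varepsilon$, and by $\varepsilon^m|k|^{-2m}$ elsewhere.

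Next, for each fixed $p$,
$$\Sigma(p)=\int\frac{\hat R(k)}{\varepsilon^m+|k+\varepsilon p|^m}\,dk\longrightarrow\rho\qquad(\varepsilon\to0).$$
To see this, fix $a>0$ and let $\varepsilon|p|\le a/2$. The ball $|k|\le a$ contributes at most $Ca^{d-m}$ to both $\Sigma(p)$ and $\rho$. Outside the ball, dominated convergence applies. Now let $a\to0$. By (9) and dominated convergence in $p$, it follows that
$$\|(\rho-\Sigma(D))u_0\|\to0.\tag{11}$$

Choose $N=\lceil m\log_2(1/\varepsilon)\rceil$. Then $2^{-N}\sqrt M\le C\varepsilon^{m/2}\le C\delta_\varepsilon$. By (10), $(N+1)\sigma^2\le1/4$ for small $\varepsilon$. Proposition 5 now gives
$$\|u_\varepsilon(t)-u(t)\|\le C(1+|t|)\,\delta_\varepsilon\|u_0\|_{H^m}+|t|\,\|(\rho-\Sigma(D))u_0\| .\tag{12}$$
By (11), the right side tends to zero uniformly for $|t|\le T$. ∎

## 5. Proof of Theorem 2

**(a)** Write $\Sigma(p)=F(\varepsilon p)$, where
$$F(y)=\int\frac{\hat R(k-y)}{\varepsilon^m+|k|^m}\,dk .$$
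The function $F$ is even. Its second derivatives are bounded uniformly in $\varepsilon$, by the estimate (9) applied to the second derivatives of $\hat R$. Hence $|\Sigma(p)-\Sigma(0)|\le C\varepsilon^2|p|^2$. Also, exactly as in (10),
$$0\le\rho-\Sigma(0)=\int\frac{\varepsilon^m\hat R(k)}{|k|^m(\varepsilon^m+|k|^m)}\,dk\le C\delta_\varepsilon^2 .$$
Thus $\|(\rho-\Sigma(D))u_0\|\le C(\delta_\varepsilon^2+\varepsilon^2)\|u_0\|_{H^2}$. Since $m\ge2$, inequality (12) gives the claim for small $\varepsilon$. For the remaining $\varepsilon\le1/2$, it follows from $\|u_\varepsilon(t)-u(t)\|\le2\|u_0\|$.

**(b)** As before, we may assume that $u_0\in H^m$. Put $L=|\log\varepsilon|$ and $s=|S^{d-1}|$. Now $\mu(dk)=L^{-1}\hat R(\varepsilon k)\,dk$ and $M=L^{-1}\varepsilon^{-d}R(0)$. Take
$$N=\lceil d\log_2(1/\varepsilon)\rceil,\qquad\lambda=1+8s\|\hat R\|_\infty .$$
Then $2^{-N}\sqrt M\to0$, and
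$$\sigma^2\le\frac{\|\hat R\|_\infty}{L}\int\frac{dk}{(\lambda+|k|^d)^2}=\frac{s\|\hat R\|_\infty}{d\lambda L}\le\frac1{8dL}.$$
So $\sigma\to0$. For small $\varepsilon$ we have $N+1\le2dL$, and hence $(N+1)\sigma^2\le1/4$.

It remains to examine
$$\Sigma(p)=\frac1L\int\frac{\hat R(k-\varepsilon p)}{\lambda\varepsilon^d+|k|^d}\,dk .$$
For fixed $a>0$, the region $|k|>a$ contributes at most $a^{-d}\|\hat R\|_1/L$, while
$$\frac1L\int_{|k|\le a}\frac{dk}{\lambda\varepsilon^d+|k|^d}=\frac{s}{dL}\log\Big(1+\frac{a^d}{\lambda\varepsilon^d}\Big)\longrightarrow s .$$
Taking $a=1$ shows that $\kappa$ stays bounded as $\varepsilon\to0$. Taking $a$ small and using the continuity of $\hat R$ at $0$ shows that $\Sigma(p)\to s\hat R(0)=\rho$ for each $p$. So (11) holds again, and every term of $\mathcal E$ tends to zero. Proposition 5 completes the proof. ∎
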